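\documentclass[12pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\B}{\mathcal{B}}
\newcommand{\PB}{\mathcal{P}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\DD}{\mathcal{D}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Qcm}{\mathbb{Q}^{\mathrm{cm}}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ot}{\otimes}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Conf}{Conf}
\DeclareMathOperator{\Sym}{Sym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{conj}[theorem]{Conjecture}
\theoremstyle{remark}
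\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title[Unitary braided vector spaces over CM fields]{Braid Images of Unitary Braided Vector Spaces over CM Fields and Their Deformations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Galindo and Rowell conjectured that a unitary solution of the Yang--Baxter equation has virtually abelian braid group images, and finite ones if it has finite order. We prove both assertions, in every dimension, for all solutions with entries in a CM field (for example a cyclotomic field) and for all unitary deformations of such solutions. For an arbitrary unitary solution we show that the first assertion implies the second, and that the only possible obstruction is an unbounded Galois conjugate.
\end{abstract}
\maketitle

\section{Introduction}

Let $\B_n$ be the braid group, with generators $\sigma_1,\ldots,\sigma_{n-1}$ and relations
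\[
\sigma_i\sigma_{i+1}\sigma_i=\sigma_{i+1}\sigma_i\sigma_{i+1},\qquad \sigma_i\sigma_j=\sigma_j\sigma_i\quad(|i-j|>1),
\]
and let $\PB_n\subset\B_n$ be the pure braid group. A \textbf{unitary braided vector space} (BVS) is a nonzero finite dimensional Hilbert space $V$ with a unitary operator $c$ on $V\ot V$ such that the operators $c_i=I^{\ot(i-1)}\ot c\ot I^{\ot(n-i-1)}$ obey these relations. We write $\rho^c$ for the resulting representation of $\B_n$ on $V^{\ot n}$.

The group $\rho^c(\B_n)$ consists of the quantum circuits that can be built on a line from the gate $c$ and its inverse. It is expected to be very small. Refining a conjecture of Rowell and Wang \cite{RW}, Galindo and Rowell proposed:

\begin{conj}[{\cite[Conjecture 1.1]{GR}}]\label{conj}
Let $(V,c)$ be a unitary BVS and $n\geq2$.
\begin{enumerate}
\item[(a)] The group $\rho^c(\B_n)$ is virtually abelian.
\item[(b)] It is finite if $c$ has finite order.
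\end{enumerate}
\end{conj}

They proved (a) for monomial and group-type BVSs, and (b) for Gaussian BVSs. The case $\dim V=2$ follows from \cite{FRW,Fr}. Green and Nikshych \cite{GN}, extending \cite{ERW}, proved finiteness for braidings in weakly group-theoretical fusion categories. More recently Lechner \cite{Le} studied the solutions with two eigenvalues, and Galindo and Rowell \cite{GR26} verified the conjecture for three families built from metric groups and for some one-parameter families in dimension $8$. Galindo \cite{Ga} showed that (b) would imply finiteness of the braid images in all weakly integral unitary braided fusion categories, as predicted by the property F conjecture \cite{NR}.

Each of these verifications depends on a structural description of the solution. Our main theorem needs none. Let $\Qcm$ be the compositum of all CM fields, that is, the field of algebraic numbers $x$ with $\gamma(\bar x)=\overline{\gamma(x)}$ for every $\gamma\in\Aut(\C)$. It contains all cyclotomic fields and all totally real fields. Let $\mathcal R_d\subset U(\C^d\ot\C^d)$ be the compact set of all unitary solutions in dimension $d$.

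\begin{theorem}\label{main}
Both parts of Conjecture \ref{conj} hold for every $c\in\mathcal R_d$ whose matrix entries lie in $\Qcm$, and more generally for every $c$ whose spectral projections have entries in $\Qcm$. They hold on the whole connected component of $\mathcal R_d$ containing such a $c$.
\end{theorem}

This contains the monomial, group-type and Gaussian BVSs. It also covers every unitary solution in the span of commuting Pauli operators, whatever its coefficients (Corollary \ref{families}).

Theorem \ref{main} follows from a criterion valid for all unitary BVSs. Fix a decomposition $\R=\Q\oplus H$ of $\Q$-vector spaces. Each $\lambda\in U(1)$ is uniquely $\lambda^\flat e^{2\pi i h(\lambda)}$, with $\lambda^\flat$ a root of unity and $h(\lambda)\in H$. Let $c^\flat$ be obtained from $c$ by replacing each eigenvalue $\lambda$ by $\lambda^\flat$ and keeping the eigenvectors. Thus $c^\flat=c$ when $c$ has finite order.

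\begin{theorem}\label{criterion}
For every $c\in\mathcal R_d$ we have $c^\flat\in\mathcal R_d$. For each $n\geq 2$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\rho^c(\B_n)$ is virtually abelian;
\item[(ii)] $\rho^{c^\flat}(\B_n)$ is finite;
\item[(iii)] the matrix group $\gamma\bigl(\rho^{c^\flat}(\B_n)\bigr)$ is bounded for every $\gamma\in\Aut(\C)$.
\end{enumerate}
Whether they hold depends only on the connected component of $c$ in $\mathcal R_d$.
\end{theorem}

In particular (a) implies (b) for every unitary BVS, which answers the first question of \cite[Section 5]{GR} in the setting of the conjecture. We do not prove that (iii) always holds, so we do not settle Conjecture \ref{conj} in full.

Section \ref{prelim} attaches a rigid braided $C^*$-category to $c$. Section \ref{phases} replaces it by a fusion category, at the cost of changing phases. Section \ref{arith} studies the braid representations of that fusion category at all places of a number field, and Section \ref{images} proves the two theorems. Deducing finiteness from $p$-adic and archimedean boundedness is a standard strategy; see for instance \cite{BKT}.

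\section{Preliminary Results}\label{prelim}

By a \textbf{unitary braided category} we mean a rigid $C^*$-tensor category with simple unit, direct sums, subobjects and a unitary braiding. It is semisimple, but may have infinitely many simple objects. It has canonical positive spherical traces, dimensions $d_Y$ and a unitary twist $\theta$ \cite{LR}. An object $X$ gives homomorphisms $\rho^X:\C\B_n\to\End(X^{\ot n})$. We say that $X$ \textbf{models} $c$ if $\rho^X$ and $\rho^c$ have the same kernel in $\C\B_n$ for all $n$. In that case the two representations have the same irreducible constituents on every subgroup of $\B_n$, disregarding multiplicities.

\begin{prop}\label{model}
Every unitary BVS is modeled by an object of a unitary braided category.
\end{prop}

We first need some facts about partial traces. These were studied by Conti and Lechner \cite{CL}, to whom the normality in part (2) below is due. Put $u_n=c_1\cdots c_n$ and $v_n=c_1^{-1}\cdots c_n^{-1}$, and let
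\[
A_n=\{x\in\End(V^{\ot n}) : u_n(x\ot I)u_n^*=I\ot x=v_n(x\ot I)v_n^*\}.
\]
This $*$-algebra contains $\rho^c(\B_n)$ and $A_1^{\ot n}$. Write $\Tr_m$ for the partial trace over the $m$-th tensor factor.

\begin{lemma}\label{ptr}
\begin{enumerate}
\item $\Tr_{n+1}(A_{n+1})\subset A_n$.
\item The operator $q=\Tr_2(c)\in A_1$ is normal and invertible.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $E$ be the normalized partial trace over the last factor, and $\|\cdot\|_2$ the normalized Hilbert--Schmidt norm.

(1) For $x\in A_{n+1}$ put $y=E(c_{n+1}(x\ot I)c_{n+1}^*)$. Applying $E$ to $u_{n+1}(x\ot I)u_{n+1}^*=I\ot x$ gives $u_nyu_n^*=I\ot E(x)$. Hence $\|y\|_2=\|E(x)\|_2$. Also $E(y)=E(x)$, because $c_{n+1}$ acts only on the two factors being traced out. The map $y\mapsto E(y)\ot I$ is an orthogonal projection, so $y=E(x)\ot I$. This gives the required identity for $u_n$, and the same argument applies to $v_n$.

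(2) For $x\in A_1$ we have
\[
xq=\Tr_2(c(I\ot x))=\Tr_2((I\ot x)c)=qx.
\]
Taking $x=q^*$ shows that $q$ is normal. Its kernel projection $e$ lies in $A_1$, so $c$ restricts to a solution on $eV$, with partial trace $eqe=0$. It therefore suffices to exclude $q=0$.

On $V^{\ot n}$ put $a_j=c_j\cdots c_{n-1}$ for $j<n$, and $a_n=I$. For $i<j$ the braid relations give
\[
a_j^{-1}a_i=(c_i\cdots c_{n-2})\,c_{n-1}\,(c_{j-1}\cdots c_{n-2})^{-1}.
\]
If $q=0$, then $E(a_j^*a_i)=0$. The $n$ subspaces $a_i(\End(V^{\ot(n-1)})\ot I)$ of $\End(V^{\ot n})$ are then mutually orthogonal. So $n\leq(\dim V)^2$ for all $n$, which is absurd.
\end{proof}

\begin{proof}[Proof of Proposition \ref{model}]
Put $\mu=|q|^{-1}$ and $\vartheta=q\mu$. Both lie in $A_1$, and $\vartheta$ is unitary. Extend $\rho^c$ to framed braids by letting a twist of a strand act by $\vartheta$. Now $\mu\ot\mu$ commutes with $c$, and $\Tr_2((I\ot\mu)c^{\pm1})=\vartheta^{\pm1}$. As in Turaev's construction \cite{Tu}, Markov's theorem shows that
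\[
J(\widehat\beta)=\Tr(\mu^{\ot n}\rho^c(\beta))
\]
is an invariant of the framed oriented link $\widehat\beta$ obtained by closing $\beta$.

Consider the $\C$-linear category of framed oriented tangles. Let $*$ be the antilinear involution given by reflection in a horizontal plane and reversal of orientations. We claim that on each morphism space the form $\langle T,T'\rangle=J(\widehat{T^*T'})$ is positive semidefinite of finite rank. Bending and braiding the ends preserves this form, so we may assume that the tangles are endomorphisms of $k$ upward strands.

By Alexander's argument, such a tangle $T$ is obtained from a framed braid $\beta$ on $k+l$ strands by closing the last $l$. Choose one such $\beta$, with $l=0$ if $T$ is a braid. Let $[T]$ be the partial trace of $(I^{\ot k}\ot\mu^{\ot l})\rho^c(\beta)$ over the last $l$ factors. By Lemma \ref{ptr}, $[T]\in A_k$.

Let $T'$ arise in the same way from $\beta'$ and $l'$, and let $w\in\B_{k+l}$ be the braiding of $k$ strands with $l$ strands. Then $T^*T'$ is obtained by closing the last $l+l'$ strands of
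\[
(\beta^{-1}w^{-1}\ot 1_{l'})(1_l\ot\beta')(w\ot 1_{l'}).
\]
The $\mu$-weighted partial trace over the last $l'$ factors is
\[
\rho^c(\beta)^*\rho^c(w)^{-1}(I^{\ot l}\ot[T'])\rho^c(w)=\rho^c(\beta)^*([T']\ot I^{\ot l}),
\]
since $[T']\in A_k$. Tracing out the remaining factors gives
\begin{equation}\label{form}
\langle T,T'\rangle=\Tr(\mu^{\ot k}[T]^*[T']),
\end{equation}
which proves the claim.

The null vectors of these forms are the negligible morphisms, and they make up a tensor ideal. The quotient is rigid, has finite dimensional morphism spaces and faithful positive traces, and has $\End(\one)=\C$. Its braiding is unitary. Adjoin direct sums and subobjects, and let $X$ be one upward strand. By \eqref{form}, $X$ models $c$.
\end{proof}

\section{Removing the Phases}\label{phases}

The goal of this section is:

\begin{theorem}\label{fusion}
Let $(V,c)$ be a unitary BVS. Then $(V,c^\flat)$ is a unitary BVS, and it is modeled by an object of a unitary braided fusion category. Up to tensoring with unitary characters, $\rho^c|_{\PB_n}$ and $\rho^{c^\flat}|_{\PB_n}$ have the same irreducible constituents.
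\end{theorem}

In a unitary braided category let $\tau$ be the normalized trace, and put
\[
\|T\|_2^2=\tau(T^*T),\qquad M_{Y,Z}=c_{Z,Y}c_{Y,Z},\qquad s_{Y,Z}=\tau(M_{Y,Z}).
\]
Then $s_{Y,Z}=s_{Z,Y}=\overline{s_{Y^*,Z}}$, and $s_{Y,Z\ot Z'}=s_{Y,Z}s_{Y,Z'}$ when $Y$ is simple. By unitarity, $s_{Y,Z}=1$ if and only if $M_{Y,Z}=1$. An object $Y$ is \textbf{transparent} if this holds for all $Z$. A simple transparent object has twist $\pm1$.

\subsection{Transparent objects}
We use M\"uger's crossed product \cite[Sections 3--4]{Mu}, which requires no finiteness hypothesis. Let $\Ss$ be a full tensor subcategory of a unitary braided category $\CC$, closed under sums, subobjects and duals, whose objects are transparent with trivial twist. Then there are a unitary braided category $\CC\rtimes\Ss$ and a faithful braided $*$-functor $F:\CC\to\CC\rtimes\Ss$ preserving standard duals, traces and twists. It sends the objects of $\Ss$ to multiples of $\one$, and every object of $\CC\rtimes\Ss$ is a summand of some $F(Z)$.

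Let $\CC$ be generated by an object modeling $c$, let $\Ss$ consist of all transparent objects with trivial twist, and put $\DD=\CC\rtimes\Ss$. Then $\DD$ is generated by an object $X$ modeling $c$.

\begin{lemma}\label{transp}
In $\DD$, a transparent invertible object has order at most $2$. If $Y$ is simple, the only transparent simple summand of $Y\ot Y^*$ is $\one$.
\end{lemma}

\begin{proof}
Let $W$ be simple and transparent with $\theta_W=1$. Choose a simple $Z\in\CC$ with $W\subset F(Z)$. For $Z'\in\CC$, the normalized partial trace of $M_{Z,Z'}$ over $Z'$ is the scalar $s_{Z,Z'}$. Restricting to $W$ gives $s_{Z,Z'}=1$, and likewise $\theta_Z=1$. Hence $Z\in\Ss$ and $W\cong\one$.

This applies to the square of a transparent invertible object. It also applies to a transparent simple $W\subset Y\ot Y^*$, because then $Y\subset W\ot Y$ and so $\theta_Y=\theta_W\theta_Y$.
\end{proof}

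\subsection{Finiteness modulo invertible objects}
Let $\Sigma$ be the set of simple summands of $\one\oplus X\oplus X^*$, up to isomorphism, and put $G=\bigoplus_{A\in\Sigma}A$. For simple $Y$ put $g(Y)=s_{G,Y}\in[-1,1]$. The next lemma adapts the commutator estimate behind the theorems of Jordan and Zassenhaus.

\begin{lemma}\label{gap}
There is $\eta<1$ such that $|g(Y)|\leq\eta$ for every non-invertible simple $Y\in\DD$.
\end{lemma}

\begin{proof}
Put $\delta=\max_{A\in\Sigma}\|M_{A,Y}-s_{A,Y}\|_2$. A simple summand $Z$ of $A\ot Y$ has $d_Z\geq d_Y/d_A$, because $Y\subset A^*\ot Z$. Nonzero projections in $\End(A\ot Y)$ thus have normalized trace at least $d_A^{-2}$. Hence $\|T\|\leq d_G\|T\|_2$ on this algebra.

Let $A,B\in\Sigma$ and $T=M_{A,Y}$. Let $x,y,z$ be the actions of $\sigma_1^2$, $\sigma_2^2$ and $\sigma_2\sigma_1^2\sigma_2^{-1}$ on $B\ot A\ot Y$. Then $y=1\ot T$, and $z$ is unitarily conjugate to $M_{B,Y}\ot1$. The full twist $xzy$ commutes with $y$, so $x^{-1}yx=zyz^{-1}$. Therefore
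\[
\|x^{-1}yx-y\|_2=\|[z-s_{B,Y},\,y-s_{A,Y}]\|_2\leq2d_G\delta^2.
\]
Let $\Phi_B(T)$ be the normalized partial trace of $x^{-1}(1\ot T)x$ over $B$. It follows that
\begin{equation}\label{comm}
\|\Phi_B(T)-T\|_2\leq2d_G\delta^2.
\end{equation}

Identify $\End(A\ot Y)$ with $\Hom(Y,A^*\ot A\ot Y)$. This space is an orthogonal sum of components indexed by the simple summands $W$ of $A^*\ot A$, and the component of $W=\one$ consists of the scalars. Graphically, $\Phi_B$ encircles $A^*\ot A$ by a loop labeled $B$. It therefore acts on the component of $W$ by $s_{B,W}$ or its conjugate. For $W\neq\one$, Lemma \ref{transp} provides $B\in\Sigma$ with $s_{B,W}\neq1$. Only finitely many $W$ occur, and they do not depend on $Y$. So \eqref{comm} gives $\delta\leq C\delta^2$ with $C>0$ independent of $Y$.

If $\delta=0$, each $M_{A,Y}$ is a scalar and $M_{A,Y^*}$ is the inverse scalar. Then $Y\ot Y^*$ is transparent, and $Y$ is invertible by Lemma \ref{transp}. Otherwise $\delta\geq1/C$, and
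\[
1-g(Y)^2=\|M_{G,Y}-g(Y)\|_2^2\geq\delta^2/d_G\geq1/(C^2d_G).\qedhere
\]
\end{proof}

Let $\Gamma$ be the abelian group of isomorphism classes of invertible objects of $\DD$.

\begin{prop}\label{orbits}
The group $\Gamma$ is finitely generated, and it has finitely many orbits on the simple objects of $\DD$.
\end{prop}

\begin{proof}
Consider the Markov operator
\[
(Pf)(Y)=\sum_Z[G\ot Y:Z]\frac{d_Z}{d_Gd_Y}f(Z)
\]
on bounded functions of simple objects. For simple $W$, the function $f_W(Y)=s_{W,Y}$ satisfies $Pf_W=g(W)f_W$. If $W$ is transparent, then $f_W=1$. Otherwise $|g(W)|<1$, since the unitary $M_{G,W}$ has the eigenvalue $1$ and is not the identity. Moreover
\[
g^{2m}=d_G^{-2m}\sum_W[G^{\ot2m}:W]\,d_Wf_W,
\]
a finite sum. Hence, as $k\to\infty$, the functions $P^k(g^{2m})$ converge uniformly to a constant which is at least $d_G^{-2m}[G^{\ot2m}:\one]$.

By a theorem of Longo and Roberts \cite[Theorem 5.31]{LR}, every object of a unitary braided category is amenable: its dimension equals the norm of its fusion matrix. For the self-dual generator $G$ this says that $[G^{\ot2m}:\one]^{1/2m}\to d_G$. We can thus choose $m$, and then $k$, so that $P^k(g^{2m})(Y)>\eta^{2m}$ for all $Y$. By Lemma \ref{gap}, every $G^{\ot k}\ot Y$ has an invertible summand $L$. Then $Y\subset G^{\ot k}\ot L$, so there are finitely many orbits.

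Choose orbit representatives $Y_1=\one,\ldots,Y_r$, and write each simple summand of each $G\ot Y_i$ as $L\ot Y_j$. Let $\Gamma_0$ be generated by these finitely many $L$. Since $G$ generates $\DD$, every simple object lies in some $\Gamma_0Y_j$. For an invertible object $j=1$, so $\Gamma=\Gamma_0$.
\end{proof}

\subsection{Twisting the braiding}

\begin{proof}[Proof of Theorem \ref{fusion}]
Let $U$ be the universal grading group of $\DD$, and write $|Y|\in U$ for the degree of a simple object. The abelian group $U$ is finitely generated, and the image of $\Gamma$ has finite index by Proposition \ref{orbits}. For $L\in\Gamma$ and simple $Y$, the operator $M_{L,Y}$ is a scalar $\chi(L,|Y|)$, and $\chi$ is a bicharacter of $\Gamma\times U$.

If $|L|=0$, then $\chi(L,|L'|)=\chi(L',|L|)=1$ for all $L'\in\Gamma$. So $\chi(L,\cdot)$ has finite order, a power of $L$ is transparent, and $L$ has finite order by Lemma \ref{transp}. Thus $\Gamma\ot\Q\cong U\ot\Q$. There is therefore a symmetric bilinear form $b:U\times U\to H$ with
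\[
2b(|L|,|L'|)=h(\chi(L,|L'|))\qquad(L,L'\in\Gamma).
\]

Define a new unitary braiding on $\DD$ by $c'_{Y,Z}=e^{-2\pi ib(|Y|,|Z|)}c_{Y,Z}$ for simple $Y,Z$. The corresponding bicharacter $\chi'$ takes roots of unity as values on pairs of invertible objects. Hence it has finite order, say $N$. For $c'$, the objects $L^{\ot 2N}$ with $L\in\Gamma$ are transparent and have trivial twist. Let $\FF$ be the crossed product of $(\DD,c')$ by the subcategory they generate. They form a subgroup of finite index in $\Gamma$, so $\FF$ has finitely many simple objects. By Vafa's theorem \cite[Corollary 8.18.2]{EGNO}, twists and double braidings in $\FF$ have finite order. In particular $c'_{X,X}$ has finite order.

Let $p_u\in\End_\DD(X)$ be the projection onto the component $X_u$ of degree $u$, and put $D=\sum_{u,v}b(u,v)\,p_u\ot p_v$. Since $b$ is symmetric, $D$ commutes with $c'_{X,X}$. Its eigenvalues lie in $H$, and $c_{X,X}=c'_{X,X}e^{2\pi iD}$. Simultaneous diagonalization gives $c'_{X,X}=(c_{X,X})^\flat$.

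Choose a polynomial $\varphi$ with $\varphi(\lambda)=\lambda^\flat$ on the common spectrum of $c$ and $c_{X,X}$. The isomorphism $\rho^X(\C\B_n)\cong\rho^c(\C\B_n)$ matches the images of $\varphi(\sigma_i)$. So $c^\flat$ satisfies the braid relations and is modeled by the image of $X$ in $\FF$.

Finally, on each $X_{u_1}\ot\cdots\ot X_{u_n}$ the two braidings give actions of $\PB_n$ that differ by a unitary character. This proves the last assertion.
\end{proof}

\section{Braid Representations over Local Fields}\label{arith}

Let $\FF$ be a unitary braided fusion category. By Ocneanu rigidity it is defined, with its braiding, over a number field $K$ \cite[Section 2.7]{ENO}. We enlarge $K$ so that this form is split and $K$ contains the twists. For objects $X_0,\ldots,X_n$, the group $\PB_{n+1}$ acts on
\[
\LL(X_0,\ldots,X_n)=\bigoplus_{Y\text{ simple}}\Hom(Y,X_0\ot\cdots\ot X_n).
\]
We regard this as a $K$-local system on the space $\Conf_{n+1}$ of tuples $(z_0,\ldots,z_n)$ of distinct complex numbers.

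\begin{theorem}\label{places}
The eigenvalues of every pure braid on $\LL(X_0,\ldots,X_n)$ are algebraic integers. If the image of $\PB_{n+1}$ is virtually abelian, then it is finite.
\end{theorem}

For the $SO(3)$ theories at odd primes, explicit invariant lattices were constructed by Gilmer and Masbaum \cite{GM}. Our proof instead shows that certain symmetric differentials vanish.

\subsection{Symmetric differentials of local systems}
Let $k$ be $\C$ or a finite extension of $\Q_p$. Call a $k$-local system on a smooth connected complex quasi-projective variety \textbf{admissible} if it is semisimple with quasi-unipotent local monodromy at infinity. Admissibility is preserved by algebraic pullback. We use the following result from the theory of harmonic maps.

\begin{theorem}\label{harmonic}
To each admissible local system $\LL$ of rank $r$ on $S$ are attached holomorphic sections $t_j(\LL)$ of $\Sym^j\Omega^1_S$, for $j\geq1$, depending only on its isomorphism class, such that:
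\begin{enumerate}
\item $t_j$ is additive on direct sums and commutes with algebraic pullback;
\item at each point of a dense subset of $S$ there are covectors $\omega_1,\ldots,\omega_r$ with $t_j(\LL)=\sum_\alpha\omega_\alpha^j$ for all $j$;
\item if all $t_j(\LL)$ vanish, and either $k$ is $p$-adic or $r=1$, then the monodromy group is bounded in $GL_r(k)$.
\end{enumerate}
\end{theorem}

For $k=\C$, $t_j$ is the trace of the $j$-th power of the Higgs field of the tame purely imaginary pluriharmonic metric \cite{Si,Mo}. For $p$-adic $k$, the $t_j$ are the power sums of the roots of the characteristic polynomial of a pluriharmonic norm. Near a general point such a norm has a flat orthogonal basis $(e_\alpha)$, and $\omega_\alpha=\partial\log\|e_\alpha\|$. See \cite{GS,Ey} for projective $S$, and \cite{BDDM} and \cite[Section 10]{BBT} in general.

By (1), applied to a finite \'etale cover, tensoring with a character of finite order does not change $t_j$. Property (1) also controls $t_j$ along a divisor.

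\begin{lemma}\label{special}
Let $\bar S$ be a smooth connected quasi-projective variety and $\phi$ a regular function whose zero scheme $\Delta$ is a smooth connected divisor. Let $\LL$ be admissible on $\bar S\setminus\Delta$, with monodromy of finite order $N$ around $\Delta$. Its pullback to the cover $\{y^N=\phi\}$ extends across $\{y=0\}\cong\Delta$; let $\LL_\Delta$ be the restriction of this extension to $\Delta$. If $\xi$ is a holomorphic vector field on $\bar S$ with $\xi\phi=0$, then the function $t_j(\LL)(\xi)$ extends holomorphically across $\Delta$, where it equals $t_j(\LL_\Delta)(\xi)$.
\end{lemma}

\begin{proof}
The cover is smooth and connected. The extension $\tilde\LL$ is admissible because its restriction to a dense Zariski open set is. Lift $\xi$ to a vector field $\tilde\xi$ with $\tilde\xi y=0$. The function $t_j(\tilde\LL)(\tilde\xi)$ is holomorphic on the cover. By Theorem \ref{harmonic}(1) it is the pullback of $t_j(\LL)(\xi)$ where $y\neq0$, and it is $t_j(\LL_\Delta)(\xi)$ where $y=0$. It is therefore invariant under the deck group and descends to $\bar S$.
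\end{proof}

\subsection{Vanishing}
Fix an embedding $K\subset k$. The local systems $\LL(X_0,\ldots,X_n)$ are semisimple over $k$, since they are unitary for the original embedding of $K$. Their local monodromies are products of commuting powers of full twists on clusters of points. These have finite order by Vafa's theorem, so the local systems are admissible.

\begin{prop}\label{vanish}
For all objects $X_0,\ldots,X_n$ and all $j\geq1$ we have $t_j(\LL(X_0,\ldots,X_n))=0$.
\end{prop}

\begin{proof}
Fix $j$ and $X_0$. Put $w_i=1/z_i$ for $1\leq i\leq n$, and define
\[
f_n(X_1,\ldots,X_n;w_1,\ldots,w_n)=t_j(\LL(X_0,\ldots,X_n))(\partial/\partial z_0)\big|_{z_0=0}.
\]
This function is holomorphic where the $w_i$ are distinct and nonzero. It is additive in each $X_i$. It is symmetric in the pairs $(X_i,w_i)$, since the braiding identifies the local systems related by a permutation. Translations and dilations of $\C$ are homotopic to the identity, so they preserve the local system and hence $t_j$. In particular $f_n$ is homogeneous of degree $j$ in $w$.

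\emph{Step 1: $f_n$ is a polynomial.} Apply Lemma \ref{special} with $\xi=\partial/\partial z_0$ and with $\phi$ one of the functions $w_i$ or $w_i-w_l$. Here $\bar S$ is the space with coordinates $(z_0,w)$, from which we delete the hypersurfaces $z_0w_i=1$ and the zero sets of all the other such functions. We find that $f_n$ extends holomorphically outside a subset of codimension $2$, and hence to $\C^n$. Being homogeneous, it is a polynomial of degree $j$.

\emph{Step 2: collisions.} We claim that for $n\geq2$
\begin{multline}\label{collide}
f_n(X_1,X_2,X_3,\ldots;w,w,w_3,\ldots)\\
=f_{n-1}(X_1\ot X_2,X_3,\ldots;w,w_3,\ldots).
\end{multline}
We may assume that $X_1$ and $X_2$ are simple. Take $\phi=w_1-w_2$ and push a loop $\ell$ in $\Delta$ off $\Delta$, keeping $y$ small and constant. The resulting braid is the cabling of $\ell$ along the double point, multiplied by $a(\ell)$ full twists of those two strands. Here $a:\pi_1(\Delta)\to\Z$ is a homomorphism. On a simple summand $W$ of $X_1\ot X_2$ the full twist acts by a root of unity $\zeta_W$. Consequently
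\[
\LL_\Delta\cong\bigoplus_W\bigl(\LL(X_0,W,X_3,\ldots,X_n)\ot\zeta_W^{\,a}\bigr)^{\oplus[X_1\ot X_2:W]}.
\]
The characters $\zeta_W^{\,a}$ have finite order, so Lemma \ref{special} gives \eqref{collide}.

\emph{Step 3: $f_n=0$.} Extend $f_n$ multilinearly to $K_0(\FF)\ot\C$. This algebra is commutative, semisimple and finite dimensional, so it is spanned by idempotents. Fix an idempotent $e$ and the data $(X_i,w_i)$ for $i\geq2$, and put
\[
F_m(x_1,\ldots,x_m)=f_{m+n-1}(e,\ldots,e,X_2,\ldots,X_n;x_1,\ldots,x_m,w_2,\ldots,w_n).
\]
By symmetry, \eqref{collide} and $e^2=e$, this value depends only on the \emph{set} $\{x_1,\ldots,x_m\}$. Each $F_m$ has degree at most $j$, so its mixed difference in $j+1$ distinct variables vanishes. Thus for $x,x'\in\C$,
\[
\sum_{\epsilon\in\{0,1\}^{j+1}}(-1)^{\sum\epsilon_i}F_{j+2}\bigl(x+\epsilon_1(x'-x),\ldots,x+\epsilon_{j+1}(x'-x),\,x\bigr)=0.
\]
The term $\epsilon=0$ is $F_1(x)$. All other terms have the value $F_2(x,x')$, and their signs add up to $-1$. Hence $F_1(x)=F_2(x,x')$, and by symmetry $F_1(x)=F_1(x')$. So $f_n$ is independent of $w_1$, and likewise of every $w_i$. As it is homogeneous of positive degree, it is zero.

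By translation invariance, and since any of the points can play the role of $z_0$, we now have $t_j(\partial/\partial z_i)=0$ for all $i$ and $j$. In the notation of Theorem \ref{harmonic}(2), all power sums of the numbers $\omega_\alpha(\partial/\partial z_i)$ vanish. Hence every $\omega_\alpha$ is zero.
\end{proof}

\begin{remark}
Step 3 is an elementary relative of the acyclicity of the space of finite subsets of a curve, used by Beilinson and Drinfeld \cite{BD}. For $k=\C$ the proposition says that the Higgs field is nilpotent. This also follows from the Hodge structures constructed by Godfard \cite{Go}.
\end{remark}

\begin{proof}[Proof of Theorem \ref{places}]
By Proposition \ref{vanish} and Theorem \ref{harmonic}(3), the monodromy is bounded at every finite place of $K$. Its eigenvalues are therefore algebraic integers.

Suppose that the image is virtually abelian. On a finite \'etale cover of $\Conf_{n+1}$, and over a finite extension $K'$ of $K$, the local system is a sum of characters $\chi_\alpha$. For any embedding $K'\subset\C$, Proposition \ref{vanish} gives $\sum_\alpha t_1(\chi_\alpha)^j=0$ for all $j$. So $t_1(\chi_\alpha)=0$, and $|\chi_\alpha|=1$ by Theorem \ref{harmonic}(3). By Kronecker's theorem the values of $\chi_\alpha$ are roots of unity in $K'$, so the image is finite.
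\end{proof}

\section{Braid Group Images}\label{images}

\begin{proof}[Proof of Theorem \ref{criterion}]
By Theorem \ref{fusion}, $c^\flat$ lies in $\mathcal R_d$ and is modeled by an object $X$ of a unitary braided fusion category. So $\rho^{c^\flat}|_{\PB_n}$ has the same irreducible constituents as $\LL(X,\ldots,X)$, with $n$ copies of $X$. These are defined over a number field $K'$. By Theorem \ref{places},
\begin{equation}\label{integral}
\Tr\rho^{c^\flat}(\beta)\in\mathcal O_{K'}\qquad(\beta\in\PB_n).
\end{equation}
Since $\PB_n$ has finite index in $\B_n$, we may test (i)--(iii) on $\PB_n$.

A unitary representation has virtually abelian image if and only if each irreducible constituent does, and this property is unaffected by tensoring with characters. By Theorem \ref{fusion}, (i) holds if and only if $\rho^{c^\flat}(\PB_n)$ is virtually abelian. By Theorem \ref{places}, this is equivalent to (ii).

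Clearly (ii) implies (iii). If (iii) holds, all conjugates of the algebraic integers \eqref{integral} have absolute value at most $d^n$. So only finitely many traces occur. A unitary matrix of size $d^n$ has trace $d^n$ only if it is the identity. Hence $\rho^{c^\flat}(\PB_n)$ is a discrete subgroup of $U(d^n)$, and it is finite.

For the last statement, define the \emph{type} of a unitary representation of $\PB_n$ to be the multiset of its irreducible constituents, each taken modulo unitary characters. The representations on $\C^{d^n}$ of a given type form a compact set, being a continuous image of $U(d^n)\times\Hom(\PB_n,U(1))^m$ for some $m$. As $c$ ranges over $\mathcal R_d$ only countably many types occur, because each constituent is a twist of a representation defined over $\overline\Q$. The types thus partition each connected component of $\mathcal R_d$ into countably many closed sets. By Sierpi\'nski's theorem, a compact connected Hausdorff space has no nontrivial partition of this kind. So the type is constant on each component, and it determines whether (i) holds.
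\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
A matrix $a$ with algebraic entries has its entries in $\Qcm$ if and only if $\gamma(a^*)=\gamma(a)^*$ for all $\gamma\in\Aut(\C)$. Suppose that such an $a$ is normal, and let $e$ be one of its spectral projections. Then $\gamma(e)$ is a spectral projection of the normal matrix $\gamma(a)$, so $\gamma(e)^*=\gamma(e)=\gamma(e^*)$. Thus the spectral projections of a normal matrix over $\Qcm$ are again defined over $\Qcm$.

It therefore suffices to treat $c$ with spectral projections over $\Qcm$. Then $c^\flat$ has entries in $\Qcm$, so every $\gamma(c^\flat)$ is unitary and (iii) holds for all $n$. By Theorem \ref{criterion}, (i) and (ii) hold throughout the component of $c$. Condition (i) is Conjecture \ref{conj}(a), and for solutions of finite order (ii) is Conjecture \ref{conj}(b).
\end{proof}

\begin{cor}\label{families}
Conjecture \ref{conj} holds for a unitary BVS $(V,c)$ in each of the following cases.
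\begin{enumerate}
\item In an orthonormal basis of $V$, $c$ is a complex linear combination of commuting normal matrices with entries in $\Qcm$.
\item $c$ commutes with the diagonal action of a finite group $Q\subset U(V)$ for which $V\ot V$ is multiplicity free.
\item $c$ has finite order, and the traces of all braids lie in one imaginary quadratic field.
\item $c$ is monomial in an orthonormal basis of $V$, or is the braiding of a unitary Yetter--Drinfeld module over a group.
\end{enumerate}
\end{cor}

\begin{proof}
In case (1) the spectral projections of $c$ are sums of products of spectral projections of the given matrices, so Theorem \ref{main} applies.

A representation of a finite group can be realized by unitary matrices over $\Qcm$. Indeed, realize it over a cyclotomic field, average the standard Hermitian form, and apply Gram--Schmidt; only square roots of totally positive numbers are needed. In case (2), $c$ is a combination of isotypic projections, so we are in case (1).

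In case (3) the traces \eqref{integral} are bounded imaginary quadratic integers. They are finite in number, and the image is finite as in the proof of Theorem \ref{criterion}.

Case (4) is due to \cite{GR}; we show that it falls under Theorem \ref{main}. The coefficients of the unitary monomial solutions with a given underlying permutation form a closed subgroup of a compact torus. Each component of this subgroup contains a torsion point. For a Yetter--Drinfeld module we may assume that the group is generated by the support, so it is finitely generated and finite modulo its center. The module is a sum of modules induced from irreducible unitary representations $\pi$ of centralizers. Each $\pi$ has finite projective image. Considering determinants, we can write $\pi=e^{i\psi}\pi_0$, with $\psi$ a real-valued homomorphism and $\pi_0$ of finite image. Scaling $\psi$ to zero joins $c$ to a solution over $\Qcm$.
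\end{proof}

Case (1) includes every unitary solution $\sum_ja_jU^j$, where $U$ is the Pauli operator underlying the Gaussian BVS of \cite[Section 3]{GR} and the $a_j$ are arbitrary complex numbers. More generally, it includes all Pauli realizations of solutions in the twisted group-algebra towers of \cite{GR26} whose local algebra is commutative.

\section{Discussion}

Theorem \ref{criterion} reduces Conjecture \ref{conj} to one archimedean statement: every Galois conjugate of a unitary solution of finite order has bounded braid images. Sections \ref{phases} and \ref{arith} cannot yield this by themselves. Their categorical arguments apply equally to the Fibonacci category, whose braid images are infinite. A complete proof must make further use of the tensor product structure of $V^{\ot n}$. We close with three questions.
\begin{enumerate}
\item Does every connected component of $\mathcal R_d$ contain a matrix over $\Qcm$? By Theorem \ref{main} this would prove the conjecture.
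\item Is every Galois conjugate of a weakly integral unitary braided fusion category unitarizable? By Theorem \ref{places} this would give property F for these categories.
\item When $c$ has entries in $\Qcm$ and finite order, can $|\rho^c(\B_n)|$ be bounded effectively in terms of $n$, $\dim V$ and the order of $c$?
\end{enumerate}

\end{document}
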